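\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\El}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Veff}{\mathcal{V}_{\textup{eff}}}

\title{Drift and pinning of dissipative periodic optical waves:\\ a short proof}
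\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic waves in a damped-driven nonlinear Schr\"odinger equation with a small heterogeneous transport term. Bengel recently showed that a stable wave drifts according to a scalar effective equation and that, if the wave is even, it converges to a pinned stationary state when it starts in the basin of a stable equilibrium of that equation. We give a short proof of this theorem. In a suitable moving frame the problem is governed by one linear operator, which depends neither on the perturbation nor on the position of the wave. We construct an inner product on $H^1$ in which this operator stays strictly dissipative when any small transport term is added. Each of the two assertions then follows from one differential inequality. The argument also removes the evenness assumption and replaces the exponentially large prefactor in the convergence estimate by a constant.
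\end{abstract}

\section{Introduction}
This paper concerns the motion of periodic waves in the Lugiato--Lefever equation with heterogeneous transport,
\begin{equation}\label{eq:LLE}
    u_t = \iu d u_{xx} + \eps V(x) u_x - (1+\iu\omega)u + \iu|u|^2u + f, \qquad u(0)=u_0\in H^1(\T).
\end{equation}
Here $u$ is complex-valued, $\T=\R/(2\pi\Z)$, and $V\colon\T\to\R$ is smooth. The constants $d\neq0$, $\omega$ and $f>0$ are real, and $\eps\ge0$ is small. For $\eps=0$, a stationary solution $\psi_0$ comes with all its translates $\psi_\sigma:=\psi_0(\cdot-\sigma)$. The transport term destroys this symmetry and raises the following question.

\emph{Where does a stable wave $\psi_0$ move once $\eps$ is positive, and when does it come to rest?}

For Hamiltonian equations, such questions are treated by modulation theory on long finite time intervals, see for instance~\cite{FGJS}. For damped dispersive equations with bounded perturbations, Promislow's renormalization method~\cite{Promislow} describes the motion for all times.

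Spectrally stable waves of~\eqref{eq:LLE} with $\eps=0$ were constructed in~\cite{DH,HSS,BdR}, and Stanislavova and Stefanov~\cite{SS} showed that spectral stability implies nonlinear stability. For $\eps>0$, Bengel, Pelinovsky and Reichel~\cite{BPR} introduced an effective potential $\Veff$. They proved that each of its simple zeros $\sigma_*$ gives rise to a stationary solution $\psi_{\sigma_*,\eps}$, which is locally asymptotically stable if $\Veff'(\sigma_*)>0$.

The question above was answered by Bengel~\cite[Thm.~1]{Bengel}. The solution stays $O(\eps)$-close to a translate $\psi_{\sigma(t)}$ with $\dot\sigma=-\eps\Veff(\sigma)+O(\eps^2)$. If $\psi_0$ is even and this equation carries $\sigma$ to a stable zero $\sigma_*$, then the solution converges to $\psi_{\sigma_*,\eps}$. His proof, the only one we know of, has three stages. It first establishes spectral decompositions and semigroup bounds, uniformly in $\eps$ and $\sigma$, for the perturbed linearizations about $\psi_\sigma$ and $\psi_{\sigma_*,\eps}$. It then runs the renormalization iteration and smooths the resulting discontinuous position. Finally, it obtains convergence in three time regimes, using a parity cancellation to improve an $O(\eps)$ error to $O(\eps^{3/2})$.

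Our contribution is a proof that needs none of these stages. For the first part of the theorem, we follow the wave in a frame whose position solves an explicit ordinary differential equation. The deviation $v$ from $\psi_0$ then satisfies
\[
    v_t=(\A+b\,\partial_x)v+O(\eps+\|v\|_{H^1}^2),
\]
where $b$ is a small real function and $\A$ is a fixed operator whose eigenvalues all have negative real part. This adapts the phase equation of Stannat~\cite{Stannat}, with the adjoint eigenfunction in place of the derivative of the wave. The term $b\,v_x$ loses a derivative. We absorb it by an inner product on $H^1$ in which $\A+b\,\partial_x$ is strictly dissipative for \emph{all} small $b$. The inner product is the sum of a damping energy, of the kind used for the Lugiato--Lefever equation in~\cite{HJPR,Zumbrun}, and a truncated version of the classical Lyapunov integral~\cite{Datko}.

For the second part, we note that $\psi_{\sigma_*,\eps}$ is a constant solution of the same moving-frame system, and we subtract it. The difference has a slow component $y\in\R$ and a fast component $z\in H^1$, coupled at order $\eps$. As is familiar from singularly perturbed ordinary differential equations~\cite{SK}, the sum of their squared norms is a Lyapunov function.

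\subsection{Physical background}
Equation~\eqref{eq:LLE} describes the light field in a Kerr ring resonator pumped by one strong and one weak laser, and the weak laser produces the transport term~\cite[App.~A]{BPR}. Convergence to a stationary state means that the field synchronizes with the two-frequency source. We refer to~\cite{Bengel} for a fuller account and for simulations.

\subsection{Set-up, spectral assumption, and main result}
We regard $L^2=L^2(\T,\C)$ as a real Hilbert space with $\langle v,z\rangle=\Re\int_\T v\bar z\,\de x$, and set $\|v\|_{H^1}^2=\|v\|_{L^2}^2+\|v_x\|_{L^2}^2$. Spectra of real-linear operators are those of their complexifications. Solutions of~\eqref{eq:LLE} are mild solutions in $H^1$. Constants denoted by $C$, or implied by $\ls$ and $O(\cdot)$, may depend on $d,\omega,f,V,\psi_0$ and on the number $C_0$ below. They never depend on $\eps$, $\eps_0$, $t$ or the particular initial datum.

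Let $\psi_0\in H^2$ be a stationary solution of~\eqref{eq:LLE} for $\eps=0$, with linearization
\[
    \El v:=\iu d v_{xx}-(1+\iu\omega)v+\iu\big(2|\psi_0|^2v+\psi_0^2\bar v\big),\qquad \El\colon H^2\subset L^2\to L^2 .
\]
Translation invariance gives $\El\psi_0'=0$. Our hypothesis is that of~\cite{Bengel}.

\begin{Assumption}\label{ass}
For some $\rho>0$, the spectrum of $\El$ lies in $\{\Re\lambda\le-\rho\}\cup\{0\}$. The eigenvalue $0$ is algebraically simple, and $\phi_0^*\in H^2$ is the solution of $\El^*\phi_0^*=0$ with $\langle\psi_0',\phi_0^*\rangle=1$.
\end{Assumption}

Both $\psi_0$ and $\phi_0^*$ solve analytic ordinary differential equations, so they are real analytic. We write $V^s:=V(\cdot+s)$ and define
\begin{equation}\label{eq:Veff}
    \ell(v):=\langle v,\phi_0^*\rangle,\qquad
    \Veff(s):=\ell(V^s\psi_0')=\int_\T V(x)\,\Re\big(\psi_0'\,\overline{\phi_0^*}\big)(x-s)\,\de x .
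\end{equation}
The following existence result names the limit in our theorem. We use no other result from~\cite{BPR}, and none from~\cite{Bengel}.

\begin{Proposition}[\cite{BPR}]\label{prop:stat}
Suppose that Assumption~\textup{\ref{ass}} holds and that $\sigma_*$ is a simple zero of $\Veff$. For all small $\eps>0$, equation~\eqref{eq:LLE} has a stationary solution $\psi_{\sigma_*,\eps}\in H^2$ with $\|\psi_{\sigma_*,\eps}-\psi_{\sigma_*}\|_{H^2}\ls\eps$.
\end{Proposition}

\begin{Theorem}\label{thm:main}
Let $\psi_0$ satisfy Assumption~\textup{\ref{ass}} and let $C_0>0$. There are $\eps_0\in(0,1]$, $C_1\ge1$ and $C_2,\kappa>0$ such that the following holds for all $\eps\in(0,\eps_0)$, $\sigma_0\in\R$ and $v_0\in H^1$ with $\|v_0\|_{H^1}\le C_0\eps$.
\begin{itemize}
\item[(i)] \textbf{Modulational dynamics.} Equation~\eqref{eq:LLE} with $u_0=\psi_{\sigma_0}+v_0$ has a unique global solution $u\in C([0,\infty),H^1)$. There is $\sigma\in C^1([0,\infty),\R)$ with $|\sigma(0)-\sigma_0|\le C_1\eps$ and
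\begin{equation}\label{eq:main1}
    \|u(t)-\psi_{\sigma(t)}\|_{H^1}\le C_1\eps,\qquad
    |\dot\sigma(t)+\eps\Veff(\sigma(t))|\le C_1\eps^2\qquad\text{for all }t\ge0 .
\end{equation}
\item[(ii)] \textbf{Asymptotic stability.} Let $\Veff(\sigma_*)=0$ and $\Veff'(\sigma_*)>0$. Let $\mathcal I_{\sigma_*}$ be the union of all open intervals $I\ni\sigma_*$ such that $\{s\in I:|\Veff(s)|\le2C_1\eps'\}$ is connected for every $\eps'\in(0,\eps_0)$. If $\sigma(0)\in\mathcal I_{\sigma_*}$, then
\begin{equation}\label{eq:main2}
    \|u(t)-\psi_{\sigma_*,\eps}\|_{H^1}\le C_2\,\eu^{-\eps\kappa t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:main} contains~\cite[Thm.~1]{Bengel}. That theorem is stated for one particular $C_0$, assumes in~(ii) that $\psi_0$ is even, and has the prefactor $C_1\eps^{-1}\eu^{K/\eps}$ in~\eqref{eq:main2}. With $K=C_2$, this prefactor exceeds $C_2$.
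\end{Remark}

\begin{Remark}
In~\cite{Bengel}, evenness serves to show that $\ell(N_2(\psi_0'))=0$, where $N_2$ is the quadratic part of the nonlinearity at $\psi_0$. This holds for every $\psi_0$, since differentiating $\El\psi_0'=0$ gives $2N_2(\psi_0')=-\El\psi_0''$. In the moving frame the term does not arise at all.
\end{Remark}

\subsection{Organization of the paper}
Section~\ref{sec:linear} constructs the inner product. Section~\ref{sec:nonlinear} introduces the moving frame and then proves the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:mod} and~\ref{sec:conv}.

\section{Spectral and linear analysis}\label{sec:linear}
Nothing in this section depends on $\eps$ or on the position of the wave.

\subsection{Spectral analysis}
We move the zero eigenvalue of $\El$ to $-1$ by setting
\[
    \A v:=\El v-\ell(v)\psi_0' .
\]
Since $\ell(\El v)=0$ and $\ell(\psi_0')=1$, we have
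\begin{equation}\label{eq:lA}
    \ell(\A v)=-\ell(v).
\end{equation}

\begin{Lemma}\label{lem:eig}
Every eigenvalue of $\A$ has negative real part.
\end{Lemma}
\begin{proof}
Let $\A v=\lambda v$ with $\Re\lambda\ge0$. By~\eqref{eq:lA}, $(\lambda+1)\ell(v)=0$. Hence $\ell(v)=0$ and $\El v=\lambda v$. By Assumption~\ref{ass}, $v$ is a multiple of $\psi_0'$, and $\ell(v)=0$ forces $v=0$.
\end{proof}

\subsection{Linear estimates}
The operator $\A-\iu d\partial_x^2$ is bounded on $L^2$ and on $H^1$. Thus $\A$ generates a $C_0$-group $\eu^{t\A}$ on both spaces, with domain $H^2$ and $H^3$, respectively. We write
\[
    \El v=-v-\iu d\,\Ha v,\qquad \Ha v:=-v_{xx}+d^{-1}\big(\omega v-2|\psi_0|^2v-\psi_0^2\bar v\big).
\]
The form $E(v,z):=\langle\Ha v,z\rangle$ is symmetric and extends to $H^1$, where it differs from $\langle v_x,z_x\rangle$ by a form that is bounded on $L^2$. As $\langle\Ha v,\iu\Ha v\rangle=0$, we have for $v\in H^3$
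\[
    E(v,\A v)=-E(v,v)-\ell(v)\langle v,\Ha\psi_0'\rangle .
\]
Consequently, there is $c_1>0$ such that for all $v\in H^3$
\begin{equation}\label{eq:E}
    \big|E(v,v)-\|v\|_{H^1}^2\big|\le c_1\|v\|_{L^2}^2,\qquad
    E(v,\A v)\le-\|v\|_{H^1}^2+c_1\|v\|_{L^2}^2 .
\end{equation}

The next lemma is a variant of the linear stability result in~\cite{SS}. We derive it from~\eqref{eq:E} by the standard quasi-compactness argument (cf.~\cite[Sect.~V.3]{EN}), which requires no resolvent estimates.

\begin{Lemma}\label{lem:decay}
We have $\|\eu^{t\A}\|_{H^1\to H^1}\to0$ as $t\to\infty$.
\end{Lemma}
\begin{proof}
Let $v\in H^3$. By~\eqref{eq:E}, the function $g(t)=E(\eu^{t\A}v,\eu^{t\A}v)$ satisfies $\dot g\le-2g+C\|v\|_{L^2}^2$ on $[0,1]$. Integrating and using~\eqref{eq:E} again, we obtain
\[
    \|\eu^{\A}v\|_{H^1}^2\le\eu^{-2}\|v\|_{H^1}^2+C\|v\|_{L^2}^2 ,
\]
and this extends to $v\in H^1$ by density. Let $P_n$ be the projection onto the Fourier modes $|k|\le n$. Then $\|\eu^{\A}(1-P_n)\|_{H^1\to H^1}^2\le\eu^{-2}+Cn^{-2}<1$ for large $n$.

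It follows that, for $\mu\in\C$ with $|\mu|\ge1$, the operator $\mu-\eu^{\A}$ is the sum of an invertible operator and one of finite rank. It is injective by Lemma~\ref{lem:eig}, because every nonzero eigenvalue of $\eu^{\A}$ equals $\eu^\lambda$ for an eigenvalue $\lambda$ of $\A$~\cite[Thm.~IV.3.7]{EN}. By the Fredholm alternative it is invertible. So the spectral radius of $\eu^{\A}$ on $H^1$ is less than one.
\end{proof}

\begin{Lemma}\label{lem:Q}
There are an inner product $Q$ on $H^1$, whose norm $\|\cdot\|_Q$ is equivalent to $\|\cdot\|_{H^1}$, and constants $\gamma,\delta>0$ such that
\[
    Q(v,\A v+b\,v_x)\le-\gamma\|v\|_Q^2
\]
for all $v\in H^3$ and all $b\in C^1(\T,\R)$ with $\|b\|_{C^1}\le\delta$.
\end{Lemma}
\begin{proof}
For $m\ge c_1$ and $T\ge1$, set
\[
    Q(v,z):=E(v,z)+2m\int_0^T\langle\eu^{t\A}v,\eu^{t\A}z\rangle\,\de t .
\]
Since $\eu^{t\A}$ is a group on $L^2$, we have $\|v\|_{L^2}\ls\|\eu^{t\A}v\|_{L^2}$ for $t\in[0,1]$. By~\eqref{eq:E}, we can therefore fix $m$ so large that $Q(v,v)\ge\|v\|_{H^1}^2$ for every $T\ge1$. By Lemma~\ref{lem:decay}, we can then fix $T$ with $m\|\eu^{T\A}\|_{H^1\to H^1}^2\le\frac12$. The form $Q$ is bounded on $H^1$, so the two norms are equivalent. Moreover, \eqref{eq:E} gives
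\[
    Q(v,\A v)=E(v,\A v)+m\|\eu^{T\A}v\|_{L^2}^2-m\|v\|_{L^2}^2\le-\tfrac12\|v\|_{H^1}^2 .
\]
Finally, $Q(v,z)-\langle v_x,z_x\rangle$ is bounded on $L^2\times L^2$, and an integration by parts yields $\langle v_x,(b\,v_x)_x\rangle=\frac12\int_\T b_x|v_x|^2\,\de x$. Hence $|Q(v,b\,v_x)|\ls\|b\|_{C^1}\|v\|_{H^1}^2$. This is at most $\frac14\|v\|_{H^1}^2$ if $\delta$ is small, and the claim follows.
\end{proof}

\section{Nonlinear dynamics: proof of Theorem~\ref{thm:main}}\label{sec:nonlinear}

\paragraph{Local solutions.}
Let $V_0$ be the mean of $V$, and let $\Theta\in C^\infty(\T,\R)$ solve $2d\,\Theta'=V-V_0$. The substitution $u\mapsto\eu^{\iu\eps\Theta}u$ conjugates $\iu d\partial_x^2+\eps V\partial_x$ to $\iu d\partial_x^2+\eps V_0\partial_x$ plus multiplication by a smooth function. So this operator generates a $C_0$-group on $H^1$ with domain $H^3$. The other terms in~\eqref{eq:LLE} form a smooth map $H^1\to H^1$ that is Lipschitz on bounded sets. By~\cite[Ch.~6, Thms.~1.4 and~1.5]{Pazy}, there is a unique maximal solution, and it is global if it stays bounded in $H^1$. If $u_0\in H^3$, it is $C^1$ in time with values in $H^1$ and continuous with values in $H^3$.

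\paragraph{The moving frame.}
Given $u$, we define the position $\xi$ of the frame by
\[
    \dot\xi=-\ell\big(u(t,\cdot+\xi)-\psi_0\big),\qquad\xi(0)=\sigma_0 .
\]
The right-hand side equals $\ell(\psi_0)-\langle u(t),\phi_0^*(\cdot-\xi)\rangle$. It is continuous in $t$ and globally Lipschitz in $\xi$, uniformly on compact time intervals, so $\xi$ exists as long as $u$ does. Set
\begin{equation}\label{eq:def}
    v:=u(t,\cdot+\xi)-\psi_0,\qquad \sigma:=\xi-\ell(v),\qquad b:=\eps V^\xi-\ell(v).
\end{equation}
Let $u_0\in H^3$. Then $v$ has the same regularity as $u$, and $\psi_0+v$ solves~\eqref{eq:LLE} with $\eps V$ replaced by $\eps V^\xi+\dot\xi=b$. Subtracting the equation for $\psi_0$ gives $v_t=\El v+b(\psi_0'+v_x)+N(v)$, that is,
\begin{equation}\label{eq:v}
    v_t=(\A+b\,\partial_x)v+\eps V^\xi\psi_0'+N(v).
\end{equation}
Here $N(v):=\iu(2\psi_0|v|^2+\overline{\psi_0}\,v^2+|v|^2v)$. As $H^1$ is an algebra, on the unit ball of $H^1$ we have
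\begin{equation}\label{eq:N}
    \|N(v)-N(w)\|_{H^1}\ls(\|v\|_{H^1}+\|w\|_{H^1})\|v-w\|_{H^1}.
\end{equation}
We now apply $\ell$ to~\eqref{eq:v}. Since $\ell(\A v)=-\ell(v)=\dot\xi$ by~\eqref{eq:lA}, the frame velocity cancels in $\dot\sigma=\dot\xi-\ell(v_t)$, and~\eqref{eq:Veff} gives
\begin{equation}\label{eq:sigma}
    \dot\sigma=-\eps\Veff(\xi)-\ell\big(b\,v_x+N(v)\big).
\end{equation}

\paragraph{Reduction to smooth data.}
It suffices to prove the theorem for $v_0\in H^3$, with $\sigma$ given by~\eqref{eq:def}. Indeed, the Fourier truncations $P_nv_0$ of a general $v_0$ also have $H^1$-norm at most $C_0\eps$. The corresponding solutions $u^n$ are then global and uniformly bounded in $H^1$. By Duhamel's formula and Gr\"onwall's inequality, they converge in $H^1$, locally uniformly in time, to a global solution with datum $u_0$. Therefore $\xi^n$, $v^n$ and $\sigma^n$ converge locally uniformly, and by~\eqref{eq:sigma} so does $\dot\sigma^n$. All estimates in the theorem pass to the limit. In~(ii) we use here that $\mathcal I_{\sigma_*}$ is open, so that $\sigma^n(0)\in\mathcal I_{\sigma_*}$ for large $n$. From now on, $v_0\in H^3$.

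\subsection{Modulational dynamics: proof of Theorem~\ref{thm:main} (i)}\label{sec:mod}
Let $c_2:=\sup_{s}\|V^s\psi_0'\|_Q$. As $\|v(0)\|_{H^1}=\|v_0\|_{H^1}\le C_0\eps$, we can fix $R>c_2/\gamma$, independent of $\eps$ and of the datum, such that $\|v(0)\|_Q<R\eps$. Suppose that there is a first time at which $\|v\|_Q=R\eps$. At that time $\|b\|_{C^1}\ls\eps$. For small $\eps$, Lemma~\ref{lem:Q}, \eqref{eq:v} and~\eqref{eq:N} then give
\[
    \frac12\frac{\de}{\de t}\|v\|_Q^2\le R\eps\big(-\gamma R\eps+c_2\eps+O(\eps^2)\big)<0 ,
\]
which is impossible. Hence $u$ stays bounded in $H^1$ and is global, and
\begin{equation}\label{eq:small}
    \|v(t)\|_{H^1}+\|b(t)\|_{C^1}+|\sigma(t)-\xi(t)|\ls\eps\qquad\text{for all }t\ge0 .
\end{equation}
In particular, $|\sigma(0)-\sigma_0|\ls\eps$ and
\[
    \|u-\psi_\sigma\|_{H^1}\le\|v\|_{H^1}+\|\psi_\xi-\psi_\sigma\|_{H^1}\ls\eps .
\]
Inserting~\eqref{eq:small} into~\eqref{eq:sigma} gives $\dot\sigma=-\eps\Veff(\sigma)+O(\eps^2)$. This proves~(i), with a constant $C_1\ge1$ that remains valid when $\eps_0$ is decreased.\qed

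\subsection{Asymptotic convergence: proof of Theorem~\ref{thm:main} (ii)}\label{sec:conv}
By the integral in~\eqref{eq:Veff}, $\Veff$ is real analytic, so it has finitely many simple zeros modulo $2\pi$. All constants below can therefore be chosen independently of $\sigma_*$. Fix $\kappa,r>0$ such that
\begin{equation}\label{eq:J}
    \Veff'\ge2\kappa\quad\text{on }J:=[\sigma_*-r,\sigma_*+r],
\end{equation}
and decrease $\eps_0$ so that $\eta:=2C_1\eps_0\le2\kappa r$. The first lemma brings the wave into $J$.

\begin{Lemma}\label{lem:transit}
If $\sigma(0)\in\mathcal I_{\sigma_*}$, then $\sigma(t)\in J$ for all $t\ge t_1:=4\pi/(\eta\eps)$.
\end{Lemma}
\begin{proof}
By~\eqref{eq:main1}, we have $\pm\dot\sigma\le-\eta\eps/2$ whenever $\pm\Veff(\sigma)\ge\eta$. Since $\pm\Veff(\sigma_*\pm r)\ge\eta$, the function $\sigma$ cannot leave $J$ once it is there.

Suppose that $\sigma(0)>\sigma_*+r$; the case $\sigma(0)<\sigma_*-r$ is symmetric. We claim that $\Veff\ge\eta$ on $[\sigma_*+r,\sigma(0)]$. Otherwise $\Veff(\tau)=2C_1\eps'$ for some $\tau$ in this interval and some $\eps'\in(0,\eps_0)$. The set $\{|\Veff|\le2C_1\eps'\}$ then contains $\sigma_*$ and $\tau$ but not $\sigma_*+r$, contrary to $\sigma(0)\in\mathcal I_{\sigma_*}$. By the claim and periodicity, $\sigma(0)<\sigma_*+2\pi$. So $\sigma$ decreases at speed at least $\eta\eps/2$ until it enters $J$, and it does so by time $t_1$.
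\end{proof}

The second lemma expresses the stationary solution in the moving frame.

\begin{Lemma}\label{lem:eq}
For small $\eps$ there is $s\in J$ such that $w:=\psi_{\sigma_*,\eps}(\cdot+s)-\psi_0$ satisfies $\ell(w)=0$ and $\|w\|_{H^2}\ls\eps$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{prop:stat}, Taylor's formula and $\ell(\psi_0')=1$,
\[
    \ell\big(\psi_{\sigma_*,\eps}(\cdot+s)-\psi_0\big)=s-\sigma_*+O\big(\eps+|s-\sigma_*|^2\big).
\]
This continuous function of $s$ changes sign on $[\sigma_*-C\eps,\sigma_*+C\eps]$ if $C$ is large and $\eps$ is small. Let $s$ be a zero in this interval. Then $\|w\|_{H^2}\ls\eps+|s-\sigma_*|\ls\eps$.
\end{proof}

The function $w$ is smooth, because $\psi_{\sigma_*,\eps}$ solves an ordinary differential equation with smooth coefficients. As $\ell(w)=0$, the frame started at $s$ for the solution $\psi_{\sigma_*,\eps}$ does not move. Thus~\eqref{eq:v} and~\eqref{eq:sigma} also hold with $(\xi,\sigma,v,b)$ replaced by the time-independent quantities $(s,s,w,\eps V^s)$. We subtract the two sets of equations. For
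\[
    y:=\sigma-s,\qquad z:=v-w,
\]
this gives
\begin{align}
    z_t&=(\A+b\,\partial_x)z+\eps(V^\xi-V^s)\psi_0'+h,\label{eq:z}\\
    \dot y&=-\eps\big(\Veff(\xi)-\Veff(s)\big)-\ell(b\,z_x+h),\label{eq:y}
\end{align}
where
\[
    h:=\big(\eps(V^\xi-V^s)-\ell(z)\big)w'+N(v)-N(w).
\]
Since $\xi-\sigma=\ell(v)=\ell(z)$, we have
\begin{equation}\label{eq:xi}
    |\xi-\sigma|\ls\|z\|_Q,\qquad |\xi-s|+\|V^\xi-V^s\|_{C^1}\ls|y|+\|z\|_Q .
\end{equation}
Together with~\eqref{eq:N}, \eqref{eq:small} and $\|w\|_{H^2}\ls\eps$, this yields
\[
    \|h\|_{H^1}+|\ell(b\,z_x)|\ls\eps^2|y|+\eps\|z\|_Q .
\]

Let $t\ge t_1$. Both $\sigma$ and $s$ lie in $J$, so~\eqref{eq:J} gives $y\,(\Veff(\sigma)-\Veff(s))\ge2\kappa y^2$. We multiply~\eqref{eq:y} by $y$, replacing $\Veff(\xi)$ by $\Veff(\sigma)+O(\|z\|_Q)$, and we apply Lemma~\ref{lem:Q} to~\eqref{eq:z}. The result is
\begin{align*}
    \frac12\frac{\de}{\de t}\,y^2&\le-(2\kappa\eps-C\eps^2)\,y^2+C\eps|y|\,\|z\|_Q,\\
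    \frac12\frac{\de}{\de t}\|z\|_Q^2&\le-(\gamma-C\eps)\|z\|_Q^2+C\eps|y|\,\|z\|_Q .
\end{align*}
By Young's inequality, $2C\eps|y|\,\|z\|_Q\le2C^2\gamma^{-1}\eps^2y^2+\frac\gamma2\|z\|_Q^2$. After a last decrease of $\eps_0$, the sum of the two inequalities becomes
\[
    \frac12\frac{\de}{\de t}\big(y^2+\|z\|_Q^2\big)\le-\kappa\eps\big(y^2+\|z\|_Q^2\big).
\]
Hence $|y|+\|z\|_Q\ls\eu^{-\eps\kappa(t-t_1)}$ for $t\ge t_1$. Translating by $\xi$ and using~\eqref{eq:xi}, we conclude that
\[
    \|u-\psi_{\sigma_*,\eps}\|_{H^1}
    =\big\|\psi_0+v-(\psi_0+w)(\cdot+\xi-s)\big\|_{H^1}
    \le\|z\|_{H^1}+|\xi-s|\,\|\psi_0+w\|_{H^2}
    \ls\eu^{-\eps\kappa(t-t_1)} .
\]
The final bound also holds for $t\le t_1$, since $\|u-\psi_{\sigma_*,\eps}\|_{H^1}\ls1$ by part~(i). As $\eps t_1=4\pi/\eta$ does not depend on $\eps$, estimate~\eqref{eq:main2} follows with $C_2=C\eu^{4\pi\kappa/\eta}$.\qed

\begin{thebibliography}{99}

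\bibitem{Bengel}
L.~Bengel.
Dynamics of dissipative periodic optical waves in an external potential.
arXiv:2607.26617, 2026.

\bibitem{BdR}
L.~Bengel and B.~de~Rijk.
Existence and stability of soliton-based frequency combs in the Lugiato--Lefever equation.
arXiv:2502.03189, 2025.

\bibitem{BPR}
L.~Bengel, D.~Pelinovsky, and W.~Reichel.
Pinning in the extended Lugiato--Lefever equation.
\emph{SIAM J. Math. Anal.} 56, 2024. arXiv:2302.00311.
Proposition~\ref{prop:stat} is Theorem~1 of the arXiv version.

\bibitem{Datko}
R.~Datko.
Extending a theorem of A.~M.~Liapunov to Hilbert space.
\emph{J. Math. Anal. Appl.} 32:610--616, 1970.

\bibitem{DH}
L.~Delcey and M.~Haragus.
Periodic waves of the Lugiato--Lefever equation at the onset of Turing instability.
\emph{Philos. Trans. Roy. Soc. A} 376:20170188, 2018.

\bibitem{EN}
K.-J.~Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}.
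Springer, 2000.

\bibitem{FGJS}
J.~Fr\"ohlich, S.~Gustafson, B.~L.~G.~Jonsson, and I.~M.~Sigal.
Solitary wave dynamics in an external potential.
\emph{Comm. Math. Phys.} 250:613--642, 2004.

\bibitem{HSS}
S.~Hakkaev, M.~Stanislavova, and A.~Stefanov.
On the generation of stable Kerr frequency combs in the Lugiato--Lefever model of periodic optical waveguides.
\emph{SIAM J. Appl. Math.} 79, 2019. arXiv:1806.04821.

\bibitem{HJPR}
M.~Haragus, M.~A.~Johnson, W.~R.~Perkins, and B.~de~Rijk.
Nonlinear modulational dynamics of spectrally stable Lugiato--Lefever periodic waves.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40, 2023. arXiv:2106.01910.

\bibitem{Pazy}
A.~Pazy.
\emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}.
Springer, 1983.

\bibitem{Promislow}
K.~Promislow.
A renormalization method for modulational stability of quasi-steady patterns in dispersive systems.
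\emph{SIAM J. Math. Anal.} 33:1455--1482, 2002.

\bibitem{SK}
A.~Saberi and H.~Khalil.
Quadratic-type Lyapunov functions for singularly perturbed systems.
\emph{IEEE Trans. Automat. Control} 29:542--550, 1984.

\bibitem{SS}
M.~Stanislavova and A.~Stefanov.
Asymptotic stability for spectrally stable Lugiato--Lefever solitons in periodic waveguides.
\emph{J. Math. Phys.} 59:101502, 2018.

\bibitem{Stannat}
W.~Stannat.
Stability of travelling waves in stochastic Nagumo equations.
arXiv:1301.6378, 2013.

\bibitem{Zumbrun}
K.~Zumbrun.
Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato--Lefever waves.
arXiv:2203.01770, 2022.

\end{thebibliography}

\end{document}
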